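\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\rad}{r_{\mathcal Q}^{\rm rad}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{How much of the gaussian process does a learner need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartl and Mendelson showed that a convex class can be learned under heavy
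tails at the rate given by its limiting gaussian process. Their theorem
requires a global entropy condition, a distance oracle, and the target
accuracy as an input. They asked whether the oracle is necessary and
whether the rate is optimal.

We remove the entropy condition and the input, and replace the gaussian
fixed point by a smaller one, which involves only localised subsets of
cardinality $2^N$, where $N$ is the sample size. For every convex class
and every design satisfying $L_4$--$L_2$ norm equivalence, the new fixed
point determines the minimax excess risk up to one logarithmic factor. The
logarithm disappears when the dimension is at most $N$, and an example
shows that it cannot be removed in general. Finally, we prove that the
oracle is necessary, and give a sharp bound on the cost of its absence.
\end{abstract}

\maketitle

\section{Introduction}

Error bounds for heavy-tailed learning problems are usually stated in
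terms of localised Rademacher averages. Bartl and Mendelson \cite{BM}
discovered that a learner who knows the $L_2$ distances in the class up to
constants can do much better, and attain the rate suggested by the
gaussian process indexed by the class.

Their theorem leaves three matters unresolved. The bound contains a second
term, which depends on the entropy of the whole class. The known lower
bounds involve local entropy and can be far smaller than the gaussian
rate. And it was not known whether the information on distances is needed
at all. This article addresses all three.

\begin{tcolorbox}
Given $N$ observations and a crude distance oracle, the excess risk is
controlled by the gaussian process on sets of $2^N$ functions near the
risk minimiser. Up to a logarithmic factor, the resulting bound is minimax
optimal for every convex class. Without the oracle, the gaussian rate is
unattainable in general.
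\end{tcolorbox}

\subsection{The learning problem}

Let $X$ be distributed according to $\mu$, let $Y$ be a square-integrable
target, and let $F\subset L_2(\mu)$ be closed and convex. As usual, we
assume that a countable subset of $F$ approximates each of its elements
pointwise and in $L_2$. We write $\|\cdot\|$ and $\inr{\cdot,\cdot}$ for
the $L_2$ norm and inner product, and $D$ for the unit ball of $L_2(\mu)$.
Let $f^*$ minimise $\|f-Y\|$ in $F$. The \emph{noise level} and the
\emph{excess risk} are
\[
\sigma=\|f^*-Y\|\quad\text{and}\quad \Ex(f)=\|f-Y\|^2-\sigma^2 .
\]
By convexity, every $f\in F$ satisfies
\begin{equation}\label{eq:convex}
\inr{f^*-Y,f-f^*}\ge0,\qquad\text{and hence}\qquad \|f-f^*\|^2\le\Ex(f).
\end{equation}
A learning procedure knows $F$, receives independent copies
$(X_i,Y_i)_{i=1}^N$ of $(X,Y)$, and returns some $\widehat f\in F$.

\begin{assumption}\label{ass:norm}
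For all $f,h\in F$, $\|f-h\|_{L_4}\le L\|f-h\|$. Also,
$\|f^*-Y\|_{L_4}\le L\sigma$.
\end{assumption}

\begin{assumption}\label{ass:oracle}
The learner is given a symmetric function $d$ and a number $\eta\ge1$ such
that $\eta^{-1}\|f-h\|\le d(f,h)\le\eta\|f-h\|$ for all $f,h\in F$.
\end{assumption}

The confidence that goes with an accuracy $r$ is expressed through
\[
k(r)=N\min\{1,r^2/\sigma^2\},
\]
with $k(r)=N$ if $\sigma=0$.

\subsection{The known upper bounds}

Let $(\eps_i)$ be independent random signs and put
\[
\rad(\kappa)=\inf\Big\{r>0:\ \E\sup_{u\in(F-F)\cap rD}
\Big|\frac1N\sum_{i=1}^N\eps_iu(X_i)\Big|\le\kappa r\Big\}.
\]
The bounds in \cite{LM,LL,OR} need no oracle. They depend on $\rad$ and on
a similar fixed point of the multiplier process. Under heavy tails these
parameters can be much larger than their gaussian counterpart
\[
r^*(\kappa)=\inf\Big\{r>0:\ \E\sup_{u\in(F-F)\cap rD}G_u
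\le\kappa r\sqrt{k(r)}\Big\},
\]
where $(G_u)$ is the isonormal gaussian process on $L_2(\mu)$. Denote by
$\mathcal M(T,rD)$ the largest cardinality of an $r$-separated subset of
$T$, and set
\[
\lambda^*(\kappa)=\inf\{r>0:\ \log\mathcal M(F,rD)\le\kappa k(r)\}.
\]

\begin{theorem}[Bartl and Mendelson \cite{BM}]\label{thm:BM}
Suppose that Assumptions \ref{ass:norm} and \ref{ass:oracle} hold, with
$f,h$ ranging over $F\cup\{0\}$. There are $c_0,c_1,c_2$, depending only
on $L$ and $\eta$, such that if $r>c_0\max\{r^*(c_1),\lambda^*(c_1)\}$,
then a procedure that is given $d,L,\eta$ and $r$ achieves
$\Ex(\widehat f)\le r^2$ with probability at least $1-2\exp(-c_2k(r))$.
\end{theorem}

\subsection{A smaller fixed point}

We change $r^*$ in two ways. We localise $F$ around a point instead of
localising $F-F$, and we evaluate the gaussian process on at most $2^N$
functions at a time.

\begin{definition}
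The \emph{truncated width} of $T\subset L_2(\mu)$ is
\[
w_N(T)=\sup\Big\{\E\max_{h\in S}G_h:\ S\subset T,\ 1\le|S|\le2^N\Big\}.
\]
For $f\in F$ let $F_{f,r}=F\cap(f+rD)$, and set
\[
\rho_f(\kappa)=\inf\big\{r>0:\ w_N(F_{f,r})\le\kappa r\sqrt{k(r)}\big\},
\qquad \rho^*(\kappa)=\sup_{f\in F}\rho_f(\kappa).
\]
We write $\rho^*(\kappa;N,\sigma)$ when $N$ and $\sigma$ have to be
specified.
\end{definition}

The truncated width is translation invariant and $F$ is convex, so
\begin{equation}\label{eq:star}
w_N(F_{f,ar})\le a\,w_N(F_{f,r})\qquad\text{for }a\ge1 .
\end{equation}
Thus the inequality defining $\rho_f(\kappa)$ holds for all
$r>\rho_f(\kappa)$. Since $F_{f,r}-f\subset(F-F)\cap rD$, we always have
$\rho^*(\kappa)\le r^*(\kappa)$.

\subsection{The main result}

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There are constants $c_0,c_1,c_2$, depending only on $L$ and $\eta$, and a
procedure that uses only the data, $d$, $L$ and $\eta$, with the following
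property. Under Assumptions \ref{ass:norm} and \ref{ass:oracle}, for every
\[
r>c_0\max\big\{\rho_{f^*}(c_1),\,2^{-N}\rho^*(c_1)\big\},
\]
with probability at least $1-2\exp(-c_2k(r))$,
\[
\|\widehat f-f^*\|\le r\quad\text{and}\quad\Ex(\widehat f)\le r^2 .
\]
In particular this holds for all $r>c_0\rho^*(c_1)$, and hence for all
$r>c_0r^*(c_1)$.
\end{theorem}
\end{tcolorbox}

The term $\lambda^*$ is gone, and one procedure serves all accuracies,
noise levels and confidence levels. In terms of sample complexity, it has
excess risk at most $\eps$ with probability $1-\delta$ whenever
$c_0\rho^*(c_1)<\sqrt\eps$ and
$N\ge c_2^{-1}(1+\sigma^2/\eps)\log(2/\delta)$.

\begin{example}
If $F$ is unbounded then $\lambda^*=\infty$, whereas Theorem
\ref{thm:main} does not involve the diameter. Next, suppose that $F$ has
diameter $1$, that $\sigma\le1$, and that
$\log\mathcal M(F,\eps D)\sim\eps^{-p}$ for some $p>2$ and all small
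$\eps$. Then $r^*=\infty$ by Sudakov's inequality. Dudley's inequality
gives
\[
w_N(F)\lesssim\int_0^1\sqrt{\min\{N,\eps^{-p}\}}\,d\eps
\lesssim_p N^{1/2-1/p},
\]
and so $\rho^*(\kappa)^2\lesssim_{p,\kappa}N^{-1/p}$.
\end{example}

\subsection{Is the bound optimal?}

Fix $F$ and $\mu$ that satisfy the first part of Assumption
\ref{ass:norm}. For $\sigma\ge0$, let $\mathcal Y_\sigma$ consist of all
targets with
\[
\|f^*-Y\|\le\sigma\quad\text{and}\quad\|f^*-Y\|_{L_4}\le2L\|f^*-Y\|.
\]
Call $r>0$ \emph{attainable with $N$ observations} if some procedure,
which may depend on $\mu,\sigma$ and $r$, satisfies
$\P(\Ex(\widehat f)\le r^2)\ge3/4$ for every $Y\in\mathcal Y_\sigma$. By
Theorem \ref{thm:main}, once $N\ge C(L)$, every
$r>C(L)\max\{\rho^*(c(L);N,\sigma),\sigma/\sqrt N\}$ is attainable. The
next result is a converse for each individual pair $(F,\mu)$.

\begin{tcolorbox}
\begin{theorem}\label{thm:lower}
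For every $\kappa\in(0,1)$ there is $C=C(\kappa,L)$ such that if
$r\ge\sigma/\sqrt N$ is attainable with $N$ observations, then for every
$M\ge CN$,
\[
\rho^*(\kappa;M,\sigma)^2\le Cr^2\log(2+\sigma/r).
\]
If $\dim\operatorname{span}(F-F)\le N$, the logarithm may be omitted.
\end{theorem}
\end{tcolorbox}

Up to constant factors in the sample size and the one-dimensional term
$\sigma^2/N$, the minimax excess risk is therefore $(\rho^*)^2$ to within
a logarithm. It is of exactly that order when the dimension is at most $N$
or when $\sigma\lesssim r$. To the same precision, all designs with the
same $L_2$ structure and the same $L$ have the same optimal rate. In
\cite{BM} they were only shown to share an upper bound.

One would like to omit the logarithm for every class, but that statement
is false.

\begin{proposition}\label{prop:tree}
Let $\sigma=1$. There is a sequence of convex classes with gaussian
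design, sample sizes $N$, and accuracies $r\to0$ with $r\ge1/\sqrt N$,
such that $r$ is attainable with $N$ observations and, for each fixed
integer $C\ge1$, eventually
\[
\rho^*(1;CN,1)^2\gtrsim_C r^2\,\frac{\log(1/r)}{\log\log(1/r)} .
\]
\end{proposition}

\subsection{What if there is no oracle?}

The sample reveals distances down to the scale $\rad$. This is enough for
our procedure, at the cost of one additional term.

\begin{theorem}\label{thm:free}
There are $c_0,c_1,c_2$, depending only on $L$, for which the following
holds under Assumption \ref{ass:norm} alone. If
\[
r>c_0\rho_{f^*}(c_1)\quad\text{and}\quad
r^2>c_0\,\rad(c_1)\big(\sigma+\rad(c_1)\big),
\]
then a procedure that uses only the data, $L$ and $r$ achieves
$\Ex(\widehat f)\le r^2$ with probability at least $1-2\exp(-c_2k(r))$.
\end{theorem}

That term cannot be improved.

\begin{tcolorbox}
\begin{theorem}\label{thm:necessary}
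For every $N$, $a\in(0,1]$ and $\beta>0$ there are a compact convex class
$F$ and a finite family of distributions of $(X,Y)$ as follows. Each
distribution satisfies Assumption \ref{ass:norm} with $L=2$, and has
$\sigma=1-a$, $\rad(\kappa)\le2a/\kappa$ for all $\kappa$, and
\[
\E\sup_{u\in(F-F)\cap rD}G_u\le2r,\qquad
\mathcal M(F,rD)\le1+4/r\qquad\text{for all }r\ge\beta .
\]
Yet every procedure that sees only $N$ observations has
$\P(\Ex(\widehat f)\ge a/4)\ge0.99$ under one of these distributions.
\end{theorem}
\end{tcolorbox}

Take $a=1$, $\beta=e^{-N}$ and $N$ large. Then $r^*$ and $\lambda^*$ are
exponentially small in $N$, and still every procedure has excess risk at
least $1/4$. Hence Theorem \ref{thm:BM} is false without the oracle, which
answers the question in \cite[Section~6.1]{BM}. For general $a$ we have
$(r^*)^2\lesssim_\kappa1/N$ and $\rad(\sigma+\rad)\lesssim_\kappa a$, so
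Theorem \ref{thm:free} is sharp on these examples for all $a\gtrsim1/N$.

\subsection*{Remarks and notation}

Unless stated otherwise, $c$ and $C$ are positive constants that depend
only on $L$ and $\eta$ and may change from line to line. A failure
probability $Ce^{-ck}$ can be rewritten as $2e^{-c'k}$, because the latter
bound is vacuous for bounded $k$. For the same reason, in the upper bounds
we may assume that $k(r)$, and hence $N$, exceeds any given constant. By
\eqref{eq:convex} and Assumption \ref{ass:norm},
\begin{equation}\label{eq:res}
\|f-Y\|_{L_4}\le L(\|f-f^*\|+\sigma)\le\sqrt2L\|f-Y\|
\qquad\text{for }f\in F .
\end{equation}

As in \cite{BM}, we do not address the measurability of the selections
made by our procedures. An assertion holds with a given probability if it
holds on an event of that probability. For a procedure with two stages,
this is understood for each stage given the preceding one. In the lower
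bounds, procedures are measurable.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The procedure first finds a very rough approximation of $f^*$. It then
descends through dyadic scales, and at each scale discards the functions
from which the risk appears to decrease too steeply. We state the
properties of the components here and prove them in Sections
\ref{sec:chain} and \ref{sec:crude}.

To cover Theorem \ref{thm:free} as well, we allow an oracle of finite
resolution. A symmetric $d:F\times F\to[0,\infty)$ with $d(f,f)=0$ is an
\emph{$(\eta,\Delta)$-oracle} if for all $f,h\in F$,
\begin{equation}\label{eq:oracle}
\|f-h\|\le\eta\max\{d(f,h),\Delta\}\quad\text{and}\quad
d(f,h)\le\eta\max\{\|f-h\|,\Delta\}.
\end{equation}
Assumption \ref{ass:oracle} is the case $\Delta=0$. The learner never uses
the value of $\Delta$.

\subsection{The crude components}

For every $v\in F$ we construct a statistic $\widehat\sigma(v)$ such that
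\begin{equation}\label{eq:sigma}
\P\big(\|v-Y\|\le\widehat\sigma(v)\le2\|v-Y\|\big)\ge1-2e^{-cN}.
\end{equation}
The starting point of the descent is provided by the next result.

\begin{proposition}\label{prop:start}
Under Assumptions \ref{ass:norm} and \ref{ass:oracle}, a procedure that
uses the data, $d$, $L$ and $\eta$ returns $f_0\in F$ such that
$\|f_0-Y\|\le C(\sigma+N\rho^*(c))$ with probability at least
$1-2e^{-cN}$.
\end{proposition}

\subsection{The slope test}

Put $\gamma=1/(64\eta^3)$. For $t>0$, let $V_t$ be a maximal subset of $F$
whose distinct points satisfy $d(v,v')>\gamma t$. Assign to each $f\in F$
a point $v_t(f)\in V_t$ with $d(f,v_t(f))\le\gamma t$, and for $v\in V_t$
set
\[
B_{v,t}=\{h\in F:\ d(h,v)\le3\eta t\},\qquad
\Lambda_v(h)=\inr{v-Y,h-v}.
\]
We work at scales $t$ that satisfy
\begin{equation}\label{eq:cond}
w_N(F_{f^*,t})+\Delta\sqrt N\le\kappa t\sqrt{k(t)},
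\end{equation}
where $\kappa\le\gamma/\eta$. By \eqref{eq:star}, if \eqref{eq:cond} holds
at one scale then it holds at all larger ones. It also implies that
$\Delta\le\gamma t/\eta$. By \eqref{eq:oracle}, the set $V_t$ is then
$(\gamma t/\eta)$-separated in $L_2$, and
\begin{equation}\label{eq:incl}
\|f-v_t(f)\|\le\eta\gamma t,\qquad
F_{v,3t}\subset B_{v,t}\subset F_{v,3\eta^2t}.
\end{equation}

\begin{tcolorbox}
\begin{proposition}\label{prop:slope}
There are $\kappa=\kappa(L,\eta)\le\gamma/\eta$ and estimators
$\widehat\Lambda_{v,t}:B_{v,t}\to\R$, computed from the data, $d$, $L$ and
$\eta$, with the following property. If \eqref{eq:cond} holds, then with
probability at least $1-2\exp(-ck(t))$,
\begin{equation}\label{eq:good}
|\widehat\Lambda_{v,t}(h)-\Lambda_v(h)|\le t^2/32
\quad\text{for all }v\in V_t\cap F_{f^*,3t},\ h\in B_{v,t}.
\end{equation}
\end{proposition}
\end{tcolorbox}

We fix this value of $\kappa$ in \eqref{eq:cond}. Say that $f$
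\emph{passes at scale $t$} if, with $v=v_t(f)$,
\[
\widehat\Lambda_{v,t}(f)\le\widehat\Lambda_{v,t}(h)+t^2/8
\qquad\text{for every }h\in B_{v,t}.
\]

\begin{lemma}\label{lem:test}
If \eqref{eq:cond} and \eqref{eq:good} hold, then $f^*$ passes at scale
$t$, and every $f\in F_{f^*,2t}$ that passes at scale $t$ has
$\Ex(f)\le t^2$.
\end{lemma}

\begin{proof}
Let $v=v_t(f^*)$ and $h\in B_{v,t}$. By \eqref{eq:convex} and
\eqref{eq:incl},
\[
\Lambda_v(h)-\Lambda_v(f^*)=\inr{f^*-Y,h-f^*}+\inr{v-f^*,h-f^*}
\ge-\eta\gamma t\cdot4\eta^2t=-t^2/16 .
\]
Together with \eqref{eq:good}, this shows that $f^*$ passes.

Now let $f\in F_{f^*,2t}$ pass and put $v=v_t(f)$. Then $\|v-f^*\|\le3t$,
so $f^*\in B_{v,t}$ and $\Lambda_v(f)-\Lambda_v(f^*)\le3t^2/16$. Hence
\[
\inr{f-Y,f-f^*}=\Lambda_v(f)-\Lambda_v(f^*)+\inr{f-v,f-f^*}\le t^2/4 .
\]
It remains to note that $\Ex(f)=2\inr{f-Y,f-f^*}-\|f-f^*\|^2$.
\end{proof}

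\subsection{The descent}

\begin{tcolorbox}
\begin{itemize}
\item Given $f_0\in F$, compute $\widehat R=\widehat\sigma(f_0)$. If
$\widehat R=0$, return $f_0$.
\item Let $t_0$ be the least element of $2^{\mathbb Z}$ with
$t_0\ge\eta^2\widehat R$. Put $t_j=2^{-j}t_0$ and
$\widehat F_{-1}=\{f\in F:\ d(f,f_0)\le\eta\widehat R\}$.
\item For $j=0,\dots,3N$, let $\widehat F_j$ consist of the functions in
$\widehat F_{j-1}$ that pass at scale $t_j$.
\item Return any element $\widehat f$ of the last nonempty set.
\end{itemize}
\end{tcolorbox}

\begin{theorem}\label{thm:descent}
Let Assumption \ref{ass:norm} hold, and fix $f_0\in F$ and an
$(\eta,\Delta)$-oracle. If \eqref{eq:cond} holds at $t=r$, then with
probability at least $1-2\exp(-ck(r))$,
\[
\Ex(\widehat f)^{1/2}\le\max\big\{2r,\ 4\eta^28^{-N}\|f_0-Y\|\big\}.
\]
\end{theorem}

\begin{proof}
Put $R=\|f_0-Y\|$. Consider the event on which $R\le\widehat R\le2R$ and
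\eqref{eq:good} holds for every $t\ge r$ in
$2^{\mathbb Z}\cap[8^{-N}\eta^2R,4\eta^2R]$. There are at most $3N+3$ such
scales. Below $\sigma$, the value of $k(t)$ quadruples from one scale to
the next, and above $\sigma$ it equals $N$. So the event fails with
probability at most
\[
2\sum_{i\ge0}e^{-c4^ik(r)}+2(3N+4)e^{-cN}\le Ce^{-c'k(r)} .
\]
We work on this event. The case $R=0$ is trivial. If $t_0<r$, then
\[
\|\widehat f-Y\|\le R+\eta\max\{\eta\widehat R,\Delta\}\le2r,
\]
and we are done.

Suppose that $t_0\ge r$. Then $\widehat R\ge r/(2\eta^2)\ge\Delta$. As
$\|f_0-f^*\|\le R$ by \eqref{eq:convex}, it follows from \eqref{eq:oracle}
that $f^*\in\widehat F_{-1}\subset F_{f^*,2t_0}$. Let $J$ be the largest
$j\le3N$ with $t_j\ge r$. By Lemma \ref{lem:test} and induction, for
$0\le j\le J$,
\[
f^*\in\widehat F_j\subset\{f\in F:\Ex(f)\le t_j^2\}\subset F_{f^*,2t_{j+1}} .
\]
In particular $\widehat F_J$ is nonempty, so it contains $\widehat f$.
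Finally, $t_J\le\max\{2r,t_{3N}\}$ and $t_{3N}\le4\eta^28^{-N}R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $2N$ observations are available. Compute $f_0$ from the
first half as in Proposition \ref{prop:start}, and run the descent on the
second half. Let $c$ be small and $r>\max\{\rho_{f^*}(c),4^{-N}\rho^*(c)\}$.
Then \eqref{eq:cond} holds at $r$ with $\Delta=0$. We may assume that
$k(r)\ge1$, so that $\sigma\le\sqrt Nr$ and
$8^{-N}(\sigma+N\rho^*(c))\le2r$. Theorem \ref{thm:descent} gives
$\Ex(\widehat f)\le Cr^2$ with the required probability.

With $N$ observations, apply this to $n=\lfloor N/2\rfloor$. Since
$w_n\le w_N$, $n\ge N/3$ and $4^{-n}\le2\cdot2^{-N}$, only the constants
change. Rescaling $r$ and using \eqref{eq:convex} completes the proof.
\end{proof}

\section{Truncated chaining}\label{sec:chain}

\subsection{Two tools}

For a random variable $Z=Z(X,Y)$ and an integer $1\le n\le N$, let
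$\psi_n(Z)$ be the median of the averages of $Z$ over $n$ disjoint blocks
of $\lfloor N/n\rfloor$ observations. For an absolute constant $C$,
\begin{equation}\label{eq:mom}
\P\big(|\psi_n(Z)-\E Z|>C\|Z\|\sqrt{n/N}\big)\le e^{-4n}.
\end{equation}
Indeed, one block average deviates by that much with probability at most
$2/C^2$, so half of them do with probability at most $2^n(2/C^2)^{n/2}$.

By \eqref{eq:res}, $\|(v-Y)^2\|\le2L^2\|v-Y\|^2$. Therefore
$\widehat\sigma(v)=(2\psi_n((v-Y)^2))^{1/2}$ satisfies \eqref{eq:sigma}
when $n=\lceil cN\rceil$ and $c=c(L)$ is small.

The second tool shows that the truncated width controls the first
$s_1=\lfloor\log_2N\rfloor$ levels of a chain.

\begin{lemma}\label{lem:chain}
There is an absolute constant $C$ such that for every bounded
$T\subset L_2(\mu)$:
\begin{enumerate}
\item[(a)] If $Cw_N(T)^2/\eps^2\le N/2$, then
$\log\mathcal M(T,\eps D)\le Cw_N(T)^2/\eps^2$.
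\item[(b)] There are maps $\pi_s:T\to T$ with $|\pi_s(T)|\le2^{2^s}$ and
\[
\sup_{h\in T}\sum_{s=0}^{s_1}2^{s/2}\|h-\pi_sh\|\le Cw_N(T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Sudakov's inequality, an $\eps$-separated $S\subset T$ with
$|S|\le2^N$ has $\log|S|\le Cw_N(T)^2/\eps^2<N\log2$. So there is no such
set of cardinality $2^N$, and (a) follows.

For (b), assume that $w_N(T)>0$, and let $S$ be a maximal
$\eps$-separated subset of $T$, where $\eps=w_N(T)\sqrt{2C/N}$. By (a),
$|S|\le2^N$. The majorizing measures theorem \cite{Ta} provides sets
$S_s\subset S$ with $|S_s|\le2^{2^s}$ and
\[
\sup_{h\in S}\sum_{s\ge0}2^{s/2}\dist(h,S_s)\lesssim\E\max_{h\in S}G_h\le w_N(T).
\]
Let $\pi_sh$ be a nearest point to $h$ in $S_s$. Passing from $S$ to $T$
adds at most $\eps\sum_{s\le s_1}2^{s/2}\lesssim w_N(T)$ to the truncated
sum.
\end{proof}

\subsection{The slope estimator}

As in \cite{BM,BM2}, we apply a one-dimensional mean estimator to each
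link of a chain.

\begin{proof}[Proof of Proposition \ref{prop:slope}]
For each $v\in V_t$, the learner chooses maps $\pi_s:B_{v,t}\to B_{v,t}$
with ranges $T_s$ of cardinality at most $2^{2^s}$, for which
\[
\sup_{h\in B_{v,t}}\sum_{s=0}^{s_1}2^{s/2}d(h,\pi_sh)
\]
is within $t$ of its infimum. This choice does not use the sample. Let
$\theta\in(0,1)$ be a small constant, put
$\widehat k=N\min\{1,t^2/\widehat\sigma(v)^2\}$, and let $s_0$ be the
largest integer with $2^{s_0}\le\max\{1,\theta\widehat k\}$. Define
\[
\widehat\Lambda_{v,t}(h)=\psi_{2^{s_0}}\big((v-Y)(\pi_{s_0}h-v)\big)
+\sum_{s=s_0+1}^{s_1}\psi_{2^s}\big((v-Y)(\pi_sh-\pi_{s-1}h)\big).
\]
Write $k=k(t)$. We may assume that $\theta k\ge256$. The constants $C$
below do not depend on $\theta$ or $\kappa$.

\smallskip
\emph{Step 1: the event.}
Fix $v\in V_t\cap F_{f^*,3t}$, so that
$\sigma\le\|v-Y\|\le4\max\{\sigma,t\}$. On the event in \eqref{eq:sigma}
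we have $k/64\le\widehat k\le k$, and thus
$\theta k/128\le2^{s_0}\le\theta k$.

Apply \eqref{eq:mom} with $n=2^s$ to $(v-Y)(a-b)$, for every $s\le s_1$
with $2^s\ge\theta k/128$, every $a\in T_s$ and every
$b\in T_{s-1}\cup\{v\}$. There are at most $4^{2^s}$ such pairs at level
$s$. Hence all these estimates, and the one in \eqref{eq:sigma}, hold
outside an event of probability $2e^{-\theta k/64}+2e^{-cN}$.

By \eqref{eq:star}, \eqref{eq:cond} and Lemma \ref{lem:chain}(a),
$\log|V_t\cap F_{f^*,3t}|\le C\kappa^2k$. If $\kappa$ is small in terms of
$\theta,L$ and $\eta$, the estimates therefore hold for all these $v$ with
probability at least $1-4e^{-c\theta k}$.

\smallskip
\emph{Step 2: the error.}
By \eqref{eq:res}, $\|(v-Y)(a-b)\|\le\sqrt2L^2\|v-Y\|\,\|a-b\|$. The means
of the links add up to $\Lambda_v(\pi_{s_1}h)$, and
\[
|\Lambda_v(h)-\Lambda_v(\pi_{s_1}h)|
\le\|v-Y\|\sqrt{2/N}\;2^{s_1/2}\|h-\pi_{s_1}h\| .
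\]
Consequently, on the event of Step 1,
\[
|\widehat\Lambda_{v,t}(h)-\Lambda_v(h)|\le\frac{C\|v-Y\|}{\sqrt N}
\Big(2^{s_0/2}t+\sum_{s=0}^{s_1}2^{s/2}\|h-\pi_sh\|\Big).
\]
Using \eqref{eq:oracle} in both directions and Lemma \ref{lem:chain}(b),
the last sum is at most $C(w_N(B_{v,t})+\Delta\sqrt N+t)$. Since
$B_{v,t}\subset F_{f^*,6\eta^2t}$, \eqref{eq:star} and \eqref{eq:cond}
bound the bracket by $C(\sqrt\theta+\kappa)t\sqrt k$. Moreover
$\|v-Y\|/\sqrt N\le4t/\sqrt k$. The error is thus at most
$C(\sqrt\theta+\kappa)t^2$, and we obtain \eqref{eq:good} by choosing
first $\theta$ and then $\kappa$.
\end{proof}

\section{A crude starting point}\label{sec:crude}

The descent cannot begin at an infinite scale, because each scale may fail
with probability $e^{-cN}$. We avoid this by showing that $F$ lies within
$CN\rho^*$ of an affine space of dimension $cN$, in which a rough fit is
easy.

\subsection{Empirical quantiles}

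For $\alpha\in(0,1)$, let $q_\alpha(Z)$ be the least $a\ge0$ such that
$|Z(X_i,Y_i)|>a$ for at most $\alpha N$ indices. Put $p=1/(8L^4)$. The
functional $q_\alpha$ is homogeneous, and
\begin{equation}\label{eq:q}
q_{2p}(Z-Z')\le q_p(Z)+q_p(Z'),\qquad
\P\big(q_p(Z)>\sqrt{2/p}\,\|Z\|\big)\le e^{-p^2N/2}.
\end{equation}
The second assertion follows from the inequalities of Chebyshev and
Hoeffding. The next lemma is a standard application of the small-ball
method; compare \cite{KM,LM}.

\begin{lemma}\label{lem:quantile}
Let $\kappa_0=p/32$ and $\eta_0=4/\sqrt p$. Let $H$ be star-shaped around
$0$, with $\|u\|_{L_4}\le L\|u\|$ on $H$, and let $\Delta>0$ satisfy
\[
\E\sup_{u\in H\cap\Delta D}\Big|\frac1N\sum_{i=1}^N\eps_iu(X_i)\Big|
\le\kappa_0\Delta .
\]
Then with probability at least $1-2e^{-p^2N/2}$, for every $u\in H$,
\[
\|u\|\le\max\{4q_{2p}(u),\Delta\}\quad\text{and}\quad
q_{2p}(u)\le\eta_0\max\{\|u\|,\Delta\}.
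\]
\end{lemma}

\begin{proof}
Let $\phi_1$ and $\phi_2$ increase linearly from $0$ to $1$ on
$[1/4,1/2]$ and on $[p^{-1/2},p^{-1/2}+1]$ respectively, and be constant
on either side. Both are $4$-Lipschitz. By symmetrisation, contraction and
the bounded differences inequality, with the stated probability the
empirical means of $\phi_1(|u|/\Delta)$ and $\phi_2(|u|/\Delta)$ are
within $16\kappa_0+p/2=p$ of their expectations, for all
$u\in H\cap\Delta D$.

If $\|u\|=\Delta$, then $\E\phi_1(|u|/\Delta)\ge4p$ by the Paley--Zygmund
inequality, and so $q_{2p}(u)\ge\Delta/4$. If $\|u\|\le\Delta$, then
$\E\phi_2(|u|/\Delta)\le p$, and so $q_{2p}(u)\le\eta_0\Delta$. For
$\|u\|>\Delta$, apply these bounds to $\Delta u/\|u\|$.
\end{proof}

\subsection{Approximation by a subspace}

The following is a version, for possibly unbounded sets, of the
Mityagin--Henkin comparison between Kolmogorov and Bernstein widths (see
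\cite{Pi}).

\begin{lemma}\label{lem:subspace}
Let $F$ be a convex subset of a Hilbert space with norm $|\cdot|$. Let $b$
be the supremum of the radii of $m$-dimensional Euclidean balls contained
in $F$, with $b=0$ if there are none. If $b<\infty$, there is a subspace
$V$ of dimension at most $2m$ such that $\dist(u,V)\le3mb$ for all
$u\in F-F$.
\end{lemma}

\begin{proof}
Let $A\subset F-F$ be finite. We first find an orthogonal projection $P_A$
of rank less than $m$ with $|u-P_Au|\le2mb$ on $A$. This is trivial if $A$
spans fewer than $m$ dimensions. Otherwise choose $u_1,\dots,u_m\in A$
that span a parallelepiped of maximal volume. Let $a_j$ be the distance of
$u_j$ from the span of the others, and label the vectors so that
$a_m=\min_ja_j$. By maximality, all of $A$ is within $a_m$ of the span of
$u_1,\dots,u_{m-1}$.

Since $|\sum c_ju_j|\ge a_m\max|c_j|$, the set
$Q=\{\sum c_ju_j:|c_j|\le1\}$ contains an $m$-dimensional ball of radius
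$a_m$. Write $u_j=f_j-h_j$ with $f_j,h_j\in F$. The average of the
segments $[h_j,f_j]$ lies in $F$ and is a translate of $Q/(2m)$. Hence
$a_m\le2mb$, as required.

Let $P$ be a cluster point of the net $(P_A)$ in the weak operator
topology. Then $0\preceq P\preceq I$, $\operatorname{tr}P\le m$, and
$\inr{(I-P)u,u}\le4m^2b^2$ on $F-F$. Let $V$ be spanned by the
eigenvectors of $P$ with eigenvalue at least $1/2$. Then $\dim V\le2m$ and
$\dist(u,V)^2\le2\inr{(I-P)u,u}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start}]
Let $E=\operatorname{span}(F-F)$. The learner selects a Hilbertian
seminorm $|\cdot|$ on $E$ with $\eta^{-1}|f-h|\le d(f,h)\le\eta|f-h|$ on
$F$. One exists, since the $L_2$ norm qualifies. Every element of $E$ is a
multiple of an element of $F-F$, so
$\eta^{-2}\|u\|\le|u|\le\eta^2\|u\|$ on $E$.

The completion of $E$ is therefore its closure in $L_2(\mu)$, where norm
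equivalence persists by Fatou's lemma. The learner can evaluate an element
of the completion on the sample by representing it by a sequence
$u_n\in E$ with $\sum|u_{n+1}-u_n|<\infty$, which converges almost surely.

Put $m=\lfloor\kappa_0^2N/2\rfloor$ and apply Lemma \ref{lem:subspace}
with respect to $|\cdot|$. We claim that $b\le\eta^2\rho^*(c)$ for small
$c$. Indeed, if $F$ contains an $m$-dimensional $L_2$-ball of radius $t$
around $f$, then the $2^m$ vertices of an inscribed cube give
$w_N(F_{f,t})\ge t\sqrt{2m/\pi}>ct\sqrt N$, so $\rho_f(c)\ge t$. If
$b=\infty$, there is thus nothing to prove.

Fix $f_1\in F$ and let $\widehat v$ minimise $q_p(v-Y)$ over $v\in f_1+V$.
The minimum is attained, because this function is the least of finitely
many functions $\max_{i\in I}|v(X_i)-Y_i|$. Let $f_0$ be the
$|\cdot|$-nearest point to $\widehat v$ in $F$.

There is a non-random $v^*\in f_1+V$ with $\|v^*-f^*\|\le CN\rho^*(c)$.
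As $\dim V\le\kappa_0^2N$, Lemma \ref{lem:quantile} applies to $H=V$, and
by homogeneity gives $\|u\|\le4q_{2p}(u)$ on $V$. By \eqref{eq:q}, with
the required probability,
\[
\|\widehat v-v^*\|\le8q_p(v^*-Y)\le C(\sigma+N\rho^*(c)).
\]
Since $|f_0-f^*|\le|\widehat v-f^*|$, the result follows.
\end{proof}

\section{Learning without the oracle}

\begin{proof}[Proof of Theorem \ref{thm:free}]
As before, it suffices to use $2N$ observations and to obtain the error
$Cr^2$. Here we also use that $\E\sup|\sum_{i\le N}\eps_iu(X_i)|$ is
nondecreasing in $N$. Choose $\Delta>\rad(c_1)$ with
$r^2\ge c_0\Delta(\sigma+\Delta)$. Then
$\Delta\sqrt N\le c_0^{-1/2}r\sqrt{k(r)}$, so \eqref{eq:cond} holds at $r$
if $c_0$ is large and $c_1$ is small.

From the first half of the sample, define $d(f,h)=q_{2p}(f-h)$ and choose
$f_0\in F$ with $q_p(f_0-Y)\le\inf_{f\in F}q_p(f-Y)+r$. By Lemma
\ref{lem:quantile} for $H=F-F$ and by \eqref{eq:q}, with probability at
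least $1-3e^{-cN}$ the function $d$ is an $(\eta_0,\Delta)$-oracle and
\[
\|f_0-f^*\|\le\Delta+4\big(2q_p(f^*-Y)+r\big)\le C(\sigma+r).
\]
Now apply Theorem \ref{thm:descent} to the second half, recalling that we
may assume $\sigma\le\sqrt Nr$.
\end{proof}

The counterexample hides the target among many functions of small norm,
some of which agree with it on the entire sample. The idea goes back to
Dudley, Kulkarni, Richardson and Zeitouni \cite{DKRZ} in classification;
see also \cite{GPS}.

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Let $\eps>0$ be small, $\delta=(\eps^4/2)^N$ and $n=\lceil100/\delta\rceil$.
Let $F$ consist of the functions $f_t(x)=\sum_it_ix_i$ on $\R^n$ with
$\sum|t_i|\le a$. Under the $j$th distribution, $1\le j\le n$, the
coordinates of $X$ are independent and symmetric, $|x_j|=1$, and $Y=x_j$.
For $i\ne j$, $|x_i|$ equals $1$ with probability $\eps^4$ and equals
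$\eps$ otherwise.

For $i\ne j$ we have $\eps^2\le\E x_i^2\le2\eps^2$ and
$\E x_i^4\le2\eps^4$. Expanding the fourth power shows that every linear
form satisfies $\|u\|_{L_4}^4\le3\|u\|^4$. Also,
\[
\|f_t-Y\|^2=(1-t_j)^2+\sum_{i\ne j}t_i^2\,\E x_i^2 .
\]
Hence $f^*=ax_j$ and $\sigma=1-a$, and $t_j\le a/2$ implies
$\Ex(f_t)\ge a/4$.

Functions in $F-F$ are bounded by $2a$, so $\rad(\kappa)\le2a/\kappa$.
Separating the $j$th coordinate from the others gives
\[
\E\sup_{u\in(F-F)\cap rD}G_u\le r+4\eps\sqrt{\log(2n)},
\]
and the last term is at most $\beta$ for small $\eps$. Moreover, $F$ lies
within $\sqrt2\eps$ of the segment $[-x_j,x_j]$, which gives the packing
bound when $4\sqrt2\eps\le\beta$.

Now draw $j$ uniformly, and let $I$ be the set of coordinates that agree
with $Y$ in all $N$ observations. The likelihood of the sample is the same
for all indices in $I$ and vanishes for the others. So, given the sample,
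$j$ is uniform on $I$. The output $f_t$ has $t_i>a/2$ for at most one $i$,
and $|I|-1$ is binomial with parameters $n-1$ and $\delta$. Therefore
\[
\P\big(\Ex(\widehat f)<a/4\big)\le\E|I|^{-1}\le\frac1{n\delta}\le0.01 .\qedhere
\]
\end{proof}

\section{The lower bound}

Throughout this section $r\ge\sigma/\sqrt N$ is attainable with $N$
observations, $f\in F$ is fixed, and $K=F-f$.

\subsection{Targets without noise}

Fano's inequality cannot be applied directly to noiseless data, since a
single real number can identify an element of a finite set. Convexity
allows us to hide that element in a self-similar mixture.

\begin{lemma}\label{lem:entropy}
If $0<\gamma<1$ and $t>4r/\gamma$, then
$\log\mathcal M(F_{f,t},\gamma tD)\le2N\log(8/\gamma)$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_m\in F_{f,t}$ be $\gamma t$-separated, let
$\lambda=\gamma/8$, and let $J_0,J_1,\dots$ be independent and uniform on
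$\{1,\dots,m\}$. The random function
$Z=(1-\lambda)\sum_{i\ge0}\lambda^ih_{J_i}$ is a convex combination of
$h_1,\dots,h_m$. Thus $Z(X)\in\mathcal Y_\sigma$, and
$\|Z-h_{J_0}\|\le2\lambda t=\gamma t/4$. If the procedure succeeds on this
target, the $h_j$ nearest to its output is $h_{J_0}$. We may therefore fix
points $x_1,\dots,x_N$ such that $J_0$ can be recovered from
$W=(Z(x_i))_{i\le N}$ with probability at least $3/4$. By Fano's
inequality, the mutual information satisfies
$I(J_0;W)\ge\frac34\log m-\log2$.

Let $g$ be an independent standard gaussian vector in $\R^N$, and put
$H(\eps)=I(W;W+\eps g)$. Since $W$ is bounded,
$H(\eps)\le N\log(1/\eps)+O(1)$ as $\eps\to0$. Given $J_0$, the vector $W$
is distributed as a translate of $\lambda W$. By the chain rule,
\[
I(J_0;W+\eps g)=H(\eps)-H(\eps/\lambda).
\]
Summing over $\eps=\lambda,\dots,\lambda^n$ and letting $n\to\infty$, we
find that $\liminf_jI(J_0;W+\lambda^jg)\le N\log(1/\lambda)$. Mutual
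information is lower semicontinuous under weak convergence, so
$I(J_0;W)\le N\log(8/\gamma)$. The lemma follows.
\end{proof}

\subsection{Targets outside the class}

Let $\sigma>0$, and let $g$ be a standard gaussian variable independent of
$X$. We use the targets
\begin{equation}\label{eq:target}
Y_z=f(X)+z(X)+\tfrac\sigma2\,\omega(X)g,\qquad z\in\operatorname{span}(F-F),
\end{equation}
where $\|\omega\|^2\le2$ and $\|\omega\|_{L_4}\le L\|\omega\|$. If
$\|z\|\le\sigma/2$, then $Y_z\in\mathcal Y_\sigma$. Indeed,
$\|f-Y_z\|\le\sigma$, and $Y_z-f^*$ is the sum of two orthogonal terms
whose $L_4$--$L_2$ ratios are at most $L$ and $3^{1/4}L$. The excess risk
of $f+u$ for this target is
\[
\Phi(z)-\big(2\inr{z,u}-\|u\|^2\big),\qquad\text{where}\quad
\Phi(z)=\sup_{u\in K}\big(2\inr{z,u}-\|u\|^2\big).
\]
For $\tau>0$ and real $n\ge1$, set
\[
\Gamma_\tau(n)=\sup\Big\{\E\max_{u\in S}\big(2\tau G_u-\|u\|^2\big):\
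S\subset K,\ 1\le|S|\le2^n\Big\}.
\]
The main observation is that a successful procedure can be used to replace
$2^n$ functions by $2^{n/2}$ functions, at a cost of order $r^2$.

\begin{lemma}\label{lem:halving}
For $\tau=\sigma/(8\sqrt N)$ we have $\Gamma_\tau(N)\le Cr^2\log(2+\sigma/r)$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1.}
Let $S=\{u_j\}\subset K$ have cardinality at most $2^n$. Let $A_j$ be the
event that $j$ is the first index maximising $2\tau G_{u_j}-\|u_j\|^2$.
Put $p_j=\P(A_j)$ and ignore indices with $p_j=0$. There is
$z_j\in\operatorname{span}S$ such that
\[
\tau\,\E(G_u\mid A_j)=\inr{z_j,u}\qquad\text{for all }u\in L_2(\mu).
\]
By Jensen's inequality, $\exp(\inr{z_j,u}/\tau)\le e^{\|u\|^2/2}/p_j$.
Taking $u=z_j/\tau$ gives $\|z_j\|^2\le2\tau^2\log(1/p_j)$. Write
$\varphi_j(u)=2\inr{z_j,u}-\|u\|^2$. Then
\begin{equation}\label{eq:value}
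\E\max_{u\in S}\big(2\tau G_u-\|u\|^2\big)=\sum_jp_j\varphi_j(u_j),
\qquad\varphi_j(u_j)\le\|z_j\|^2\le2\tau^2\log(1/p_j).
\end{equation}
In particular, $\Gamma_\tau(n)\le2\tau^2n$.

\smallskip
\emph{Step 2.}
We show that for an absolute constant $n_0$ and all $n_0\le n\le N$,
\begin{equation}\label{eq:halving}
\Gamma_\tau(n)\le\Gamma_\tau(n/2)+r^2+2\tau^2 .
\end{equation}
Call $j$ \emph{heavy} if $p_j\ge4^{-n}$. The other indices contribute at
most $2\tau^22^{-n}\log(4^n)\le2\tau^2$ to the sum in \eqref{eq:value}. For
heavy $j$ we have $\|z_j\|^2\le3\tau^2n\le\sigma^2/4$.

Take $\omega=1$ in \eqref{eq:target}. Let $P_j$ and $P_0$ be the laws of
the sample for the targets $Y_{z_j}$ and $Y_0$. For heavy $j$,
\[
{\rm KL}(P_j\|P_0)=2N\|z_j\|^2/\sigma^2\le3n/32 .
\]
Let $\mathcal G_j$ be the set of samples on which
$\varphi_j(\widehat f-f)\ge\varphi_j(u_j)-r^2$. By attainability,
$P_j(\mathcal G_j)\ge3/4$. The data processing inequality gives
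${\rm KL}(P_j\|P_0)\ge\frac34\log(1/P_0(\mathcal G_j))-\log2$, whence
$P_0(\mathcal G_j)\ge e^{-n/8}/3$.

Draw $\lfloor2^{n/2}\rfloor-1$ independent samples from $P_0$. The
probability that they all miss $\mathcal G_j$ for some heavy $j$ is at
most
\[
2^n\exp\big(-(2^{n/2}-2)e^{-n/8}/3\big)<1,
\]
provided that $n\ge n_0$. Fix samples that meet every such $\mathcal G_j$,
and let $S'\subset K$ consist of $0$ and the corresponding values of
$\widehat f-f$. Then $|S'|\le2^{n/2}$. For heavy $j$ choose $u_j'\in S'$
with $\varphi_j(u_j')\ge\varphi_j(u_j)-r^2$, and for the other indices put
$u_j'=0$. Using $u_j'$ on the event $A_j$, we get
\[
\E\max_{u\in S'}\big(2\tau G_u-\|u\|^2\big)\ge\sum_jp_j\varphi_j(u_j')
\ge\sum_jp_j\varphi_j(u_j)-r^2-2\tau^2 ,
\]
which proves \eqref{eq:halving}.

\smallskip
\emph{Step 3.}
Starting at $n=N$, apply \eqref{eq:halving} until
$n\le\max\{n_0,Nr^2/\sigma^2\}$. This takes at most $C\log(2+\sigma/r)$
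steps. Since $\tau\le r$, each step costs at most $3r^2$, and at the end
$\Gamma_\tau(n)\le2\tau^2n\le Cr^2$.
\end{proof}

In dimension at most $N$, a gaussian perturbation is an admissible target
with high probability, and one step suffices. We need the following
consequence of Tikhomirov's theorem \cite[Theorem~1, with $p=4$]{Ti}. Let
$\xi$ be a centred random vector in $\R^m$ with $|\xi|^2\le m$,
$a^{-1}I\preceq\E\xi\xi^{\mathsf T}\preceq I$, and $\E\inr{\xi,e}^4\le a$
for unit vectors $e$. If $N\ge m$, its independent copies satisfy
\begin{equation}\label{eq:tikh}
\P\Big(\sum_{i=1}^N\xi_i\xi_i^{\mathsf T}\preceq C(a)NI\Big)\ge0.99 .
\end{equation}
For $m\ge100$ this follows by applying that theorem to $2N$ copies, and
for $m<100$ it is trivial.

\begin{lemma}\label{lem:finite}
If $m=\dim\operatorname{span}(F-F)\le N$, then $\Gamma_\tau(N)\le Cr^2$
for $\tau=c(L)\sigma/\sqrt N$.
\end{lemma}

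\begin{proof}
Assume that $m\ge1$. Identify $\operatorname{span}(F-F)$ with $\R^m$
through an orthonormal basis $(e_j)$, and put $x=(e_j(X))_{j\le m}$. In
\eqref{eq:target} take $\omega^2=1+|x|^2/m$. Then $\|\omega\|^2=2$ and
$\|\omega\|_{L_4}^2\le1+L^2\le2L^2$, as required.

Let $\xi$ be $x/\omega$ multiplied by an independent random sign. For a
unit vector $e$, H\"older's inequality gives
\[
1=\E\inr{x,e}^2\le\|\inr{\xi,e}\|\,\|\omega\|_{L_4}\|\inr{x,e}\|_{L_4}
\le\sqrt2L^2\|\inr{\xi,e}\| .
\]
So \eqref{eq:tikh} applies with $a=2L^4$.

Draw $z\sim\mathcal N(0,\tau^2I)$, run the procedure on $Y_z$, and write
$\widehat u=\widehat f-f$. Put $A=\E\Phi(z)$, so that
$\Gamma_\tau(N)\le A<\infty$. Given the sample, $z$ is gaussian with some
mean $\bar z$ and covariance $\tau^2(I+B)^{-1}$, where
$B=4\tau^2\sigma^{-2}\sum_i\xi_i\xi_i^{\mathsf T}$. Given only
$X_1,\dots,X_N$, the vector $\bar z$ is centred gaussian with covariance
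$\tau^2B(I+B)^{-1}\preceq\tau^2B$. If $c(L)$ is small, we have the
following four facts.
\begin{enumerate}
\item With probability at least $0.74$,
$\Phi(z)\le2\inr{z,\widehat u}-\|\widehat u\|^2+r^2$. This is because
$\P(\|z\|>\sigma/2)\le0.01$.
\item With probability at least $0.99$,
$\inr{z-\bar z,\widehat u}\le10\tau\|\widehat u\|$, by Chebyshev's
inequality conditionally on the sample.
\item With probability at least $0.98$, $\Phi(2\bar z)\le A/2$. Indeed, on
the event in \eqref{eq:tikh} the covariance of $2\bar z$ is at most that
of $z/200$. Since $\Phi$ is convex and nonnegative with $\Phi(0)=0$, the
conditional mean of $\Phi(2\bar z)$ is then at most
$\E\Phi(z/200)\le A/200$.
\item With probability at least $0.99$, $\Phi(z)\ge A-20\tau\sqrt A$.
Indeed, $\nabla\Phi$ is twice the metric projection onto $K$, and
$0\in K$, so $\|\nabla\Phi\|^2\le4\Phi$. The gaussian Poincar\'e
inequality gives $\operatorname{Var}\Phi(z)\le4\tau^2A$.
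\end{enumerate}
The four events intersect. On their intersection,
\begin{align*}
A-20\tau\sqrt A&\le2\inr{\bar z,\widehat u}-\tfrac12\|\widehat u\|^2+200\tau^2+r^2\\
&\le\tfrac12\Phi(2\bar z)+200\tau^2+r^2\le\tfrac14A+200\tau^2+r^2 .
\end{align*}
Hence $A\le C(\tau^2+r^2)\le C'r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\gamma=\kappa/4$ and $t>4r/\gamma$. Approximate each point of a set
$S\subset F_{f,t}$ with $|S|\le2^M$ by a point of a maximal
$\gamma t$-separated subset of $F_{f,t}$. Lemma \ref{lem:entropy} gives
\[
w_M(F_{f,t})\le2t\sqrt{N\log(8/\gamma)}+\gamma t\sqrt{2M}\le\kappa t\sqrt M
\]
for $M\ge C(\kappa)N$. This settles the case $\sigma=0$.

Let $\sigma>0$. Since $r$ is also attainable with $M$ observations, Lemma
\ref{lem:halving} gives $\Gamma_\tau(M)\le t_1^2$, where
$\tau=c\sigma/\sqrt M$ with $c\le1$, and $t_1^2=Cr^2\log(2+\sigma/r)$. In
the finite-dimensional case, Lemma \ref{lem:finite} gives the same with
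$t_1^2=Cr^2$. Hence $2\tau w_M(F_{f,t_1})\le\Gamma_\tau(M)+t_1^2\le2t_1^2$.
By \eqref{eq:star}, for $t\ge t_1/(c\kappa)$,
\[
w_M(F_{f,t})\le tt_1/\tau\le\kappa\sqrt M\,t^2/\sigma .
\]
Both bounds hold at $t=C(\kappa,L)t_1$ for every $f\in F$, which proves
the theorem.
\end{proof}

\section{Additional remarks}

\subsection{Comparison to previous work}

The closest result is Theorem \ref{thm:BM}. Chaining with robust mean
estimators is due to Bartl and Mendelson \cite{BM,BM2}, and their chains
already stop when $2^s\sim N$. Their tournament requires estimates at all
points of a global net, which is the source of $\lambda^*$. The descent
requires them only near $f^*$ at the current scale, and it needs no
estimator for products of functions. Localisation through nets at
successive scales belongs to the tradition of Le Cam and Birg\'e
\cite{Bi}; see also \cite{Ne}. Selecting from the last nonempty member of
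a nested family is a Lepski-type device, used for mean estimation in
\cite{DLLO}.

Local entropy governs several problems with restricted targets; see
\cite{Me} for subgaussian classes. Recently, Li and Neykov \cite{LN}
obtained the local entropy rate under heavy-tailed noise and
contamination. They also use a distance oracle, and they assume that the
regression function belongs to the class and that the increments satisfy a
Bernstein condition. Neither of the last two assumptions is made here.

That targets outside the class can force slower rates was shown in
\cite{RST}. A lower bound by an offset Rademacher complexity appears in
\cite{LRS}, with the design chosen by the adversary. In Theorem
\ref{thm:lower} the design is arbitrary, fixed and known. Lemma
\ref{lem:finite} is related to a result of Yang and Yuan \cite{YY}, who
identify the gaussian width as the minimax regret of linear optimisation
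with an unrestricted mean. The information estimate in Lemma
\ref{lem:entropy} is a form of the bound on the projection entropy of a
self-similar measure; see \cite{FH}.

Finally, \cite{FXZT,Zh} show that gaussian width does not control
restricted eigenvalues under a small-ball condition. Such a failure does
not by itself prevent learning, as Theorem \ref{thm:BM} demonstrates.
Theorem \ref{thm:necessary} applies to every procedure that has no oracle.

\subsection{What remains open}

In \cite[Section~6.3]{BM} it is asked whether the gaussian upper bound or
the entropic lower bound is loose. For the excess risk, both can be. The
upper bound is improved by Theorem \ref{thm:main}. For the lower bound,
let $F$ be a Euclidean ball of radius $a$ in $\R^N$ with standard gaussian
design, where $\sigma/N\ll a\ll\sigma$. Entropy cannot give more than the
squared diameter, whereas Theorem \ref{thm:lower} gives the order
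$a\sigma$.

We do not have a formula that is accurate to constants for all classes of
dimension larger than $N$. By Proposition \ref{prop:tree}, neither $r^*$
nor $\rho^*$ is one. Also, Theorem \ref{thm:lower} concerns the excess
risk of procedures with values in $F$. It makes no claim about the weaker
goal of making $\|\widehat f-f^*\|$ small.

\appendix
\section{Proof of Proposition \ref{prop:tree}}

All constants in this appendix are absolute, and $|\cdot|$ is the Euclidean
norm. For a large integer $\ell$, put
\[
K=\ell^5,\quad k_s=K^s,\quad N=3k_\ell,\quad a=K/\sqrt N,\quad r_0^2=K/N .
\]
Consider a rooted tree of depth $\ell$. A vertex $v$ of depth $s-1$ owns a
block of $k_s$ coordinates, disjoint from all other blocks, and has one
child for each sign vector $\zeta$ on that block. Identify the root with
$0$, and that child with $v+a\zeta/k_s$. There are at most $4^{k_s}$
vertices of depth $s$, and every vertex satisfies $|v|^2\le2r_0^2$. Let
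$X$ be standard gaussian, and let $F$ be the class of linear functionals
indexed by the convex hull of the vertices.

\smallskip
\emph{The fixed point.}
There are at most $2^N$ leaves. Descending from the root according to the
signs of the gaussian coordinates in each block shows that
$w_N(F)\ge\ell a\sqrt{2/\pi}$. Let $M\ge N$ and $t>\rho^*(1;M,1)$, and put
$t'=\max\{t,\sqrt2r_0\}$. Then $F_{0,t'}=F$, so
$w_N(F)\le\sqrt M\,(t')^2$, that is, $(t')^2\gtrsim\ell r_0^2\sqrt{N/M}$.
If $M/N$ is fixed and $\ell$ is large, this forces $t'=t$. Since
$\log(1/r_0)\sim\ell\log\ell$, it remains to show that $Cr_0$ is
attainable.

\smallskip
\emph{The procedure.}
Let $Y\in\mathcal Y_1$ and $\theta=\E YX$. Then $|\theta|\le\|Y\|\le2$,
and $\|Y\inr{X,e}\|\le C$ for unit vectors $e$. Let $v^*$ be a vertex that
maximises $\inr{\theta,\cdot}$. The excess risk of a vertex $v$ is at most
$2\inr{\theta,v^*-v}+2r_0^2$. Denote by $\theta_v$ the restriction of
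$\theta$ to the block of $v$, and split the sample into three equal parts.

From the first part, compute the empirical version $z_v$ of $\theta_v$ for
each internal vertex $v$. Let $v^+$ be the child of $v$ given by the signs
of $z_v$.

From the second part, for $v$ of depth $s-1$ with $z_v\ne0$, estimate
$\inr{\theta_v,z_v}/|z_v|$ by $\psi_{k_{s-1}}$. By \eqref{eq:mom}, all the
errors are at most $C_1\sqrt{k_{s-1}/N}$, with $C_1\ge1$, outside an event
of probability $\sum_s4^{k_{s-1}}e^{-4k_{s-1}}\le0.1$. \emph{Mark} $v$ if
its estimate exceeds $2C_1\sqrt{k_{s-1}/N}$. A marked vertex then has
$|\theta_v|\ge N^{-1/2}$, so at most $4N$ vertices are marked.

The candidates are the root and the vertices $v^+$ with $v$ marked. From
the third part, estimate $\inr{\theta,\cdot}$ at each candidate by
$\psi_K$, and return a maximiser. Outside an event of probability
$(4N+1)e^{-4K}\le0.01$, all these errors are at most
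$Cr_0\sqrt{K/N}=Cr_0^2$.

\smallskip
\emph{Some candidate is nearly optimal.}
Call a vertex $v$ of depth $s-1$ \emph{active} if
$|\theta_v|\ge\ell^{-1}\sqrt{k_s/N}$. An edge leaving an inactive vertex
changes $\inr{\theta,\cdot}$ by at most
$|\theta_v|a/\sqrt{k_s}\le r_0^2/\ell$. If no proper ancestor of $v^*$ is
active, then $\inr{\theta,v^*}\le r_0^2$ and the root is a suitable
candidate. Otherwise, let $v$ be the deepest active proper ancestor, and
let $s-1$ be its depth. Then
\begin{equation}\label{eq:tree}
\inr{\theta,v^*}\le\inr{\theta,v}+\frac a{k_s}\|\theta_v\|_{\ell_1}+r_0^2 .
\end{equation}
This vertex is not random. By Chebyshev's inequality, with probability at
least $0.9$,
\[
|z_v-\theta_v|\le C\sqrt{k_s/N}\quad\text{and}\quad
|\inr{z_v-\theta_v,\theta_v}|\le C|\theta_v|/\sqrt N\le|\theta_v|^2/2 .
\]
On that event $|z_v|\le C\ell|\theta_v|$, and therefore
\[
\inr{\theta_v,z_v}/|z_v|\ge c\ell^{-2}\sqrt{k_s/N}=c\sqrt\ell\sqrt{k_{s-1}/N}.
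\]
So $v$ is marked when $\ell$ is large. Moreover,
\[
\|\theta_v\|_{\ell_1}-\inr{\theta_v,\operatorname{sign}z_v}
\le2\|z_v-\theta_v\|_{\ell_1}\le Ck_s/\sqrt N,
\]
and \eqref{eq:tree} yields $\inr{\theta,v^*-v^+}\le Cr_0^2$. The three
failure probabilities add up to less than $1/4$, so $Cr_0$ is attainable.
\qed

\end{document}
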